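# A short proof of the threshold bounds for Blackwell and sensitive optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert, Grand-Clément and Katz bounded the discount factor beyond which discount optimal strategies of a perfect-information stochastic game are Blackwell optimal or $d$-sensitive optimal. We derive all four inequalities of their main theorem from one short lemma, with better constants and without their unichain hypothesis. The proof uses no estimates for minors, no matrix forest theorem and no root separation theorem. We also prove their subexponential bounds without quoting the theorems of Dubickas and of Borwein, Erdélyi and Kós.

## 1. Introduction

### Setting

A game has $n$ states, each owned by Min or Max and each with a finite nonempty set of actions. An action $a$ has an integer reward $r_a$ with $|r_a|\le W$, and a row vector $P_a$ of transition probabilities with $MP_a\in\mathbb Z^n$. Here $W,M\ge1$ are integers. The game is *deterministic* if $M=1$.

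A *pair* $\pi=(\sigma,\tau)$ consists of stationary deterministic strategies of Min and Max, so it selects an action $\pi(i)$ in each state $i$. If $P$ and $r$ are its transition matrix and reward vector, its payoff at discount factor $x$ is
$$v^\pi(x)=\sum_{t\ge0}x^tP^tr=(I-xP)^{-1}r .$$
The *deviation gains* of $\pi$ are the functions
$$u=v_i^{\sigma,\tau'}-v_i^{\sigma,\tau}\qquad\text{and}\qquad u=v_i^{\sigma,\tau}-v_i^{\sigma',\tau},$$
for all states $i$ and strategies $\sigma',\tau'$. The pair $\pi$ is

- *$\alpha$-optimal* if $u(\alpha)\le0$ for all these $u$;
- *$d$-sensitive optimal* ($d\ge-1$) if $\limsup_{x\to1^-}(1-x)^{-d}u(x)\le0$ for all these $u$;
- *Blackwell optimal* if it is $\alpha$-optimal for all $\alpha$ close enough to $1$.

At each discount factor, a stationary strategy has a stationary deterministic best reply [3]. So it suffices to consider stationary deterministic $\sigma',\tau'$, which give finitely many functions $u$.

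The threshold $\alpha_d$ is the least $\beta\ge0$ such that every pair that is $\alpha$-optimal for some $\alpha\in(\beta,1)$ is $d$-sensitive optimal. The Blackwell threshold $\alpha_{\rm Bw}$ is defined likewise. Put
$$T_d=\frac1{1-\alpha_d},\qquad T_{\rm Bw}=\frac1{1-\alpha_{\rm Bw}}.$$
Blackwell optimality implies $d$-sensitive optimality, so $T_d\le T_{\rm Bw}$.

### Known results

Zwick and Paterson [4] proved $T_{-1}=O(Wn^3)$ for deterministic games. Bounds on $T_{\rm Bw}$ follow from Andersson and Miltersen [5] and, for one player, from Grand-Clément and Petrik [6] and Mukherjee and Kalyanakrishnan [7]. The main theorem of Gaubert, Grand-Clément and Katz is the following.

**Theorem A** ([1, Theorem 1.2]). *If $M=1$, then*
$$T_d\le24W\binom{2n}{\min\{d+4,n\}},\qquad T_{\rm Bw}\le24W\binom{2n}{n}.$$
*If $M>1$, put $S(k)=nW(2M)^{2n-1}2^{2-k}\binom{2n-1}{k}$. Then $T_{\rm Bw}\le S(\lfloor2n/3\rfloor)$. If the game is also unichain, then $T_d\le S(\min\{d+3,\lfloor2n/3\rfloor\})$.*

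The proof in [1] expands the numerator of a deviation gain. In the stochastic case it bounds the coefficients using compound matrices and higher adjugates. It then changes variable and applies Lagrange's root bound, together with an auxiliary binomial inequality. The unichain case needs a further argument.

Allamigeon, Gaubert, Grand-Clément and Katz [2] have since obtained sharper bounds and treated $T_d$ for multichain games. They compare only policies that differ in one state. Using the matrix forest theorem, they obtain comparison polynomials in $(1-\alpha)/\alpha$ of degree at most $n-1$ and height at most $2WM^{n-1}\binom{n+1}{\lfloor(n+1)/2\rfloor}$. They then apply root separation theorems. Cauchy's bound, for example, gives
$$T_{\rm Bw}\le2+2WM^{n-1}\binom{n+1}{\lfloor(n+1)/2\rfloor}.\tag{1}$$

### What is new

The main contribution is the proof, in Section 2, of the following stronger form of Theorem A.

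**Theorem 1.**

*(a) If $M=1$, then $T_d\le8W\binom{2n}{\min\{d+4,n\}}$ and $T_{\rm Bw}\le8W\binom{2n}{n}$.*

*(b) For every game, $T_d\le T_{\rm Bw}\le2W(4M)^n$.*

Part (b) implies both stochastic bounds of Theorem A. Indeed, if $0\le k\le\lfloor2n/3\rfloor$, then $k\le n-1$ and $\binom{2n-1}{k}\ge\binom{2k}{k}\ge2^k$. Therefore
$$S(k)\ge4nW(2M)^{2n-1}=nM^{n-1}\cdot2W(4M)^n .$$

The simplification over both [1] and [2] is that **the numerator is never expanded**. A difference of two payoffs is a power series with coefficients bounded by $2W$. Its numerator is therefore controlled by its denominator, which is a product of simple factors. One application of Taylor's formula then finishes the proof.

Comparing rational functions near $1$ goes back to Blackwell [3]. The one-step deviations used for (b) are classical and were applied to these thresholds in [2]. Bounding the distance from a root to $1$ through the order of vanishing at $1$ appears in Borwein and Pinner [8].

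Sections 3 and 4 are not needed for Theorem A. Section 3 proves the other headline results of [1], its Theorems 1.3–1.5. Section 4 improves (1) for $M\ge2$ and large $n$, and corrects an explicit estimate in [1].

## 2. Proof of Theorem 1

Write $\|D\|$ for the sum of the absolute values of the coefficients of a polynomial $D$. This norm is submultiplicative.

**Lemma 2.** *Let $u(x)=\sum_{t\ge0}c_tx^t$ with real coefficients $|c_t|\le2W$. Let $D$ be a polynomial such that $f=Du$ is a nonzero integer polynomial of degree less than $N$. Let $j\ge0$ be the order of vanishing of $f$ at $1$. Then the coefficients of $f$ are bounded by $H=2W\|D\|$, and every zero $\beta\in(0,1)$ of $u$ satisfies*
$$\frac1{1-\beta}\le H\binom N{j+2}.$$

*Proof.* The coefficient of $x^k$ in $Du$ is $\sum_lD_lc_{k-l}$, so it is bounded by $H$. Hence
$$\frac{|f^{(l)}(z)|}{l!}\le H\sum_{k<N}\binom kl=H\binom N{l+1}\qquad(|z|\le1).\tag{2}$$
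By Taylor's formula, for some $\xi\in(\beta,1)$,
$$0=\frac{f(\beta)}{(\beta-1)^j}=\frac{f^{(j)}(1)}{j!}-(1-\beta)\frac{f^{(j+1)}(\xi)}{(j+1)!}.$$
The first term on the right is a nonzero integer. So (2) gives $1\le(1-\beta)H\binom N{j+2}$. ∎

**Proof of (a).** A deterministic play follows a path of length $p$ and then repeats a cycle of length $q$, with $p+q\le n$. Thus $(1-x^q)v_i^\pi(x)$ is an integer polynomial of degree less than $p+q$. A nonzero deviation gain $u$ is the difference of two such payoffs, so Lemma 2 applies with
$$D=(1-x^q)(1-x^{q'}),\qquad N=2n,\qquad H=8W .$$
Since $D$ vanishes to order exactly $2$ at $1$, we have $u(x)\sim c(1-x)^{j-2}$ as $x\to1^-$, with $c\ne0$.

Suppose that $\pi$ is $\alpha$-optimal but not $d$-sensitive optimal. Then one of its deviation gains $u$ has $c>0$ and $j-2\le d$. This $u$ is positive near $1$ and $u(\alpha)\le0$, so it has a zero in $[\alpha,1)$. Lemma 2 gives
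$$\frac1{1-\alpha}\le8W\binom{2n}{j+2}\le8W\binom{2n}{\min\{d+4,n\}}.$$
If $\pi$ is $\alpha$-optimal but not Blackwell optimal, some deviation gain again has $c>0$, and the same argument applies with $d=\infty$. ∎

**Proof of (b).** Fix a pair $\pi$ with matrix $P$, rewards $r$ and payoff $v$. For an action $a$ at state $i$, let
$$u_a(x)=r_a+xP_av(x)-v_i(x)$$
be the change in payoff caused by playing $a$ once. Each of its coefficients is a difference of two expected rewards, so is bounded by $2W$. Also $u_a=0$ if $\pi$ uses $a$.

For any pair $\pi'$ with matrix $P'$,
$$v^{\pi'}-v=(I-xP')^{-1}\big(u_{\pi'(i)}\big)_{i\le n}.$$
The inverse $\sum_t x^tP'^{\,t}$ is nonnegative with positive diagonal. Hence $\pi$ is $\alpha$-optimal if and only if $u_a(\alpha)\le0$ for all actions of Max and $u_a(\alpha)\ge0$ for all actions of Min. (For "only if", change a single action.)

Take
$$D(x)=\det(MI-xMP)=M^n\prod_{k=1}^n(1-\lambda_kx).$$
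The eigenvalues $\lambda_k$ of the stochastic matrix $P$ have modulus at most $1$, so $\|D\|\le(2M)^n$. By Cramer's rule, $Dv=M\operatorname{adj}(MI-xMP)\,r$. Since $MP$ and $MP_a$ are integral, $Du_a$ is an integer polynomial of degree at most $n$.

Apply Lemma 2 with $N=n+1$ and use $\binom{n+1}{j+2}\le2^n$. On the interval where $1/(1-\alpha)>2W(4M)^n$, each $u_a$ is either identically zero or has no zero, so its sign is constant. A pair that is optimal at one point of this interval is therefore optimal on all of it, and is Blackwell optimal. ∎

This proves Theorem 1, and hence Theorem A.

## 3. The subexponential bounds

Theorems 1.3–1.5 of [1] state the following.

1. For every game, $\log T_{\rm Bw}=O(\max\{F,\sqrt{nF\log n}\})$, where $F=\log W+n(1+\log M)$.
2. If $M=1$, then $\bar d$-sensitive optimality implies Blackwell optimality for some $\bar d=O(\sqrt{n(1+\log W)})$. Consequently $T_{\rm Bw}\le24W\binom{2n}{\min\{\bar d+4,n\}}$.
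3. If $M=1$, then $\log T_{\rm Bw}=O\big(\max\{\sqrt{n\log n\,\log(\sqrt nW)},\ \log(\sqrt nW)\}\big)$.

Statement 1 is immediate from Theorem 1(b). The next theorem gives the other two with explicit constants.

**Theorem 3.** *Let $M=1$.*

*(a) Put $J=\lfloor\sqrt{54\,n\log_2(64W)}\rfloor$. Every $(J-3)$-sensitive optimal pair is Blackwell optimal, and $T_{\rm Bw}\le8W\binom{2n}{\min\{J+1,n\}}$.*

*(b) Put $h=\log(8W\sqrt{2n})$. Then $\log T_{\rm Bw}\le h+5\sqrt{2nh\log(2n)}$.*

We need two lemmas. In both, $f$ is a nonzero integer polynomial of degree less than $N$, with coefficients bounded by $H$.

The first is a form of the theorem of Borwein, Erdélyi and Kós [9] that [1] quotes. The proof uses the maximum principle in the spirit of their work.

**Lemma 4.** *If $f$ vanishes to order $j$ at $1$, then $(j+1)^2\le27N\log_2(8H)$.*

*Proof.* After dividing by a power of $x$, we may assume $|f(0)|\ge1$. Put $k=j+1\le N$ and
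$$z=\frac{w(1+w)}2,\qquad g(w)=(1-w)^2f(z).$$
Let $|w|=1$. Then $1-|z|^2=|1-w|^2/4$, so $1-|z|\ge|1-w|^2/8$. Since $|f(z)|\le H/(1-|z|)$ for $|z|<1$, and $g(1)=0$, we get
$$|g(w)|\le8H .$$

Near $w=1$ there is a better bound. We have $|1-z|=|1-w||2+w|/2\le\frac32|1-w|$. By (2) and Taylor's formula with integral remainder, $|f(z)|\le H\binom Nk|1-z|^j$. Now use $\binom Nk\le(eN/k)^k$ and $3\pi e/2<13$. If $|1-w|\le\pi/m$, then
$$|g(w)|\le8H\binom Nk\Big(\tfrac32|1-w|\Big)^k\le8H\Big(\frac{13N}{km}\Big)^k.$$
Choose $m=\lceil26N/k\rceil\le27N/k$, so that the last bound is at most $8H\,2^{-k}$.

The polynomial $\prod_{\omega^m=1}g(\omega w)$ has modulus at least $1$ at $0$, hence also at some $w$ on the unit circle. One of the $m$ points $\omega w$ lies within $\pi/m$ of $1$. So $1\le(8H)^m2^{-k}$, which gives $k\le(27N/k)\log_2(8H)$. ∎

The second lemma replaces Dubickas's theorem [10]. Its method, an auxiliary Vandermonde product, is known from work on algebraic numbers close to $1$; see Mignotte and Waldschmidt [11] and Amoroso [12].

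We use Landau's inequality. It says that the Mahler measure $|c|\prod_l\max\{1,|z_l|\}$ of a polynomial $c\prod_l(x-z_l)$ is at most the Euclidean norm of its coefficient vector.

**Lemma 5.** *Let $\beta\in(0,1)$ be a root of $f$, and let $h\ge\log(H\sqrt N)$. For every integer $m\ge2$,*
$$\log\frac1{1-\beta}\le\frac{m+1}3\,h+\frac{N\log m}{m-1}+\log m .$$

*Proof.* Let $c\prod_l(x-z_l)$ be the primitive minimal polynomial of $\beta=z_1$ over $\mathbb Z$. It divides $f$ in $\mathbb Z[x]$ by Gauss's lemma. So its Mahler measure is at most that of $f$, which is at most $e^h$.

The polynomial
$$V(z)=\prod_{0\le s<t<m}(1-z^{t-s})$$
has $K=\binom m2$ factors and degree $E=K(m+1)/3$. For $|z|=1$, Hadamard's inequality gives
$$|V(z)|=\big|\det(z^{st})_{0\le s,t<m}\big|\le m^{m/2}.$$
By the maximum principle, applied to $V$ and to $z^EV(1/z)$, we have $|V(z)|\le m^{m/2}\max\{1,|z|\}^E$ for all $z$. Also $|V(\beta)|\le(m(1-\beta))^K$.

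No conjugate of $\beta$ is a root of unity, so the resultant $c^E\prod_lV(z_l)$ is a nonzero integer. Hence
$$1\le(m(1-\beta))^K\,m^{Nm/2}\,e^{hE}.$$
Take logarithms and divide by $K$. ∎

*Proof of Theorem 3.* Suppose that $\pi$ is not Blackwell optimal. As in the proof of Theorem 1(a), it has a deviation gain $u\sim c(1-x)^{j-2}$ with $c>0$. Lemmas 4 and 5 apply to its numerator $f$ with $N=2n$ and $H=8W$.

(a) Lemma 4 gives $j+1\le J$, so $\pi$ is not $(J-3)$-sensitive optimal. The bound on $T_{\rm Bw}$ now follows from Theorem 1(a) with $d=J-3$.

(b) If $\pi$ is $\alpha$-optimal, then $f$ has a root in $[\alpha,1)$. Put $R=\sqrt{Nh\log N}$ and apply Lemma 5 with $m=1+\lceil R/h\rceil$. Since $h\ge1$, we have $m\le N+1\le N^2$ and $\log N\le R$. The three terms in Lemma 5 are therefore at most $h+R/3$, $2R$ and $2R$. Their sum is at most $h+5R$. ∎

## 4. Two complements

### 4.1 A smaller exponential base

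Theorem 1(b) is weaker than (1). A short direct count gives a bound with the same power of $M$ as (1), which is exponentially smaller than (1) in $n$ for every $M\ge2$. I compare only with (1), and do not claim to match the other refinements in [2].

**Proposition 6.** *For $n\ge2$, $\ T_{\rm Bw}\le\frac12n^3W(M+1)^{n-1}$.*

*Proof.* Put $y=M(1-\alpha)/\alpha$. To an action $b$ at state $k$ attach the row vector
$$B_b=\frac M\alpha(e_k-\alpha P_b)=ye_k+(Me_k-MP_b).$$
It is the sum of $ye_k$ and $M$ vectors of the form $e_k-e_l$. Fix $\pi$ and $a$ as in the proof of Theorem 1(b), and let $B$ have rows $B_{\pi(k)}$. The Schur complement formula gives
$$G(y):=\det\begin{pmatrix}B&r\\B_a&r_a\end{pmatrix}=\det B\cdot u_a(\alpha),$$
and $\det B\neq0$ for $y>0$. The polynomial $G=\sum_sG_sy^s$ has integer coefficients. We have $G_0=0$, because the first $n$ columns sum to zero when $y=0$.

A square matrix with rows of the form $e_k$ or $e_k-e_l$ has determinant $0$ or $\pm1$, since incidence matrices of digraphs are totally unimodular. Expanding $G$ along the last column, and then by linearity in each row, gives
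$$|G_s|\le(n+1)W\binom nsM^{n-s}.$$
Since $\binom ns\le\binom n2\binom{n-2}{s-2}$ for $s\ge2$,
$$\sum_{s\ge2}|G_s|\le C:=(n+1)\binom n2W(M+1)^{n-2}.$$
If $G\ne0$ and $0<y<1/C$, the lowest nonzero term of $G$ exceeds all the others together in modulus. So every zero $\alpha\in(0,1)$ of a nonzero $u_a$ satisfies
$$\frac1{1-\alpha}=1+\frac My\le(M+1)C\le\tfrac12n^3W(M+1)^{n-1}.$$
Conclude as in Theorem 1(b). ∎

### 4.2 The explicit Mahler measure bounds of [1]

Statements 1 and 3 of Section 3 have explicit versions in [1]. Each involves a constant $a_\epsilon$ that depends only on $\epsilon>0$.

The stochastic version [1, Theorem 4.4] bounds $\log T_{\rm Bw}$ by a maximum, one of whose entries is $a_\epsilon+\log L$, where $L=2nWM^{2n-1}\binom{4n-2}{2n-1}^{1/2}$. Since $\binom{4n-2}{2n-1}\ge4^{2n-1}/(4n)$, we have $2W(4M)^n\le4L$. So Theorem 1(b) proves it with $a_\epsilon=\log4$.

The deterministic version [1, Theorem 3.8] reads, with $h=\log(12W\sqrt{2n})$,
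$$\log T_{\rm Bw}\le\max\Big\{\big(\tfrac\pi4+\epsilon\big)\sqrt{(2n-1)\,h\log(2n-1)},\ \ a_\epsilon+h\Big\}.\tag{3}$$

**Inequality (3) fails when $W$ is very large.** Let Max choose between a loop with reward $W-1$ and a path of $n-1$ zero-reward moves that ends in a loop with reward $W$. The first choice is optimal when $\alpha^{n-1}=1-1/W$, but it is not Blackwell optimal. For this $\alpha$,
$$1-\alpha\le-\log\alpha\le\frac1{(n-1)(W-1)},$$
so $T_{\rm Bw}\ge(n-1)(W-1)$. Letting $W\to\infty$ in (3) would give $n-1\le12e^{a_\epsilon}\sqrt{2n}$ for every $n$, which is false.

**Inequality (3) holds once $a_\epsilon+h$ is replaced by $a_\epsilon+(1+\epsilon)h$.** Theorem 1(a) gives $\log T_{\rm Bw}\le h+n\log4$. This suffices if $n$ is bounded in terms of $\epsilon$, or if $n\log4\le\epsilon h$. So let $n$ be large and $h<(n\log4)/\epsilon$.

By the proof of Theorem 1(b), it is enough to bound the zeros of the nonzero functions $u_a=r_a+xv_{i'}-v_i$, where $a$ leads from $i$ to $i'$. There are two cases.

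- If the plays of $\pi$ from $i$ and $i'$ end in the same cycle, take $D=1-x^q$.
- Otherwise they visit disjoint sets of states, so $p+q+p'+q'\le n$. Take $D=(1-x^q)(1-x^{q'})$.

In both cases $Du_a$ is an integer polynomial of degree at most $n$, with coefficients bounded by $8W$.

Put $R=\sqrt{nh\log n}$ and apply Lemma 5 with $N=n+1$ and $m=1+\lceil R/h\rceil$. Since $h\ge\frac12\log n$, we have $m\le2+\sqrt{2n}$. Both $h$ and $\log m$ are $o(R)$ as $n\to\infty$, uniformly in the range considered. Hence
$$\log T_{\rm Bw}\le\big(\tfrac13+\tfrac12+o(1)\big)R .$$
For large $n$ this is below the first entry of (3), because $5/6<\pi\sqrt2/4$.
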